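\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Db}{\mathsf{D}^{\rm b}}
\newcommand{\Kb}{\mathsf{K}^{\rm b}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\NAD}{\mathsf{NAD}}
\newcommand{\LAD}{\mathsf{LAD}}
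\newcommand{\smc}[1]{#1\text{-}\mathsf{smc}\,}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}

\begin{document}
\title[Arc diagrams and 3-term simple-minded collections]{Arc diagrams and 3-term simple-minded collections of preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the 3-term simple-minded collections over the preprojective algebra of every Dynkin graph. They form a lattice quotient of the interval $[1,\Delta^2]$ of the braid group. In type $A$ we construct them explicitly from two layers of arcs, extending Mizuno's description of the 2-term collections. We also determine which braids give silting complexes, and we characterize these complexes by the vanishing of their self-extensions in degrees below $-2$. The number three is optimal: in type $A_n$ with $n\geq4$ there are infinitely many 4-term collections, and as $n$ grows they contain the $\tau$-tilting theory of every bipartite quiver.
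\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\Pi$ be the preprojective algebra of a simply laced Dynkin graph with Weyl group $W$. The torsion classes of $\Pi$, and hence its 2-term simple-minded collections (SMCs), are parametrized by $W$ \cite{M1,DIJ,BY}. In type $A$, Mizuno \cite{M2} made this explicit using Reading's arc diagrams \cite{R}. A permutation $w$ has a double arc diagram $\D(w)$ made of green and red arcs. Reading arcs as modules and colors as shifts identifies the weak order with the poset $\smc{2}\Pi$ of 2-term SMCs, and the green arcs alone give the semibricks.

We ask how far such a description extends to the posets $\smc{d}\Pi$ of $d$-term SMCs. Aihara and Mizuno \cite{AM} classified the tilting complexes of $\Pi$ by a folded braid group. This answers the question in types $D_{2m}$, $E_7$ and $E_8$, where every silting complex is tilting \cite{AK,AD}. Over the derived preprojective algebra, the whole braid group parametrizes the silting objects \cite{MY}.

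For $\Pi$ itself the other types behave differently. Kase \cite{Ka} recently proved that $\smc{d}\Pi$ is finite for all $d$ in type $A_3$. He also showed that it is infinite for some $d$ in types $A_n$ $(n\geq4)$, $D_{2m+1}$ $(m\geq2)$ and $E_6$. In these last types, to our knowledge, even the finiteness of $\smc{3}\Pi$ was not known.

\subsection{Main results}
Let $\Br$ be the braid group with its prefix order $\preceq$ and Garside element $\Delta$. We identify $W$ with the interval $[1,\Delta]$. Our first result holds in every Dynkin type.

\begin{thm}[Theorem \ref{class}, Proposition \ref{members}, Corollary \ref{semi}]\label{A}
There is a surjective lattice anti-homomorphism
\[\pi:[1,\Delta^2]\longrightarrow\smc{3}\Pi,\]
whose fibers and values are described explicitly by bricks. In particular $\smc{3}\Pi$ is a finite lattice. It is in bijection with the set of all semibricks in the category of complexes with cohomology in degrees $-1$ and $0$.
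\end{thm}

In type $A_n$ the description is combinatorial. A \emph{layered arc diagram} consists of a double arc diagram $\D(w)$ and a noncrossing arc diagram $\G(v)$, where each arc of $\G(v)$ satisfies two elementary conditions depending on $w$ (Definition \ref{lad}). We order the set $\LAD$ of layered arc diagrams by comparing the braids $wv$.

\begin{thm}[Theorem \ref{typeA}]\label{B}
In type $A_n$ there is an explicit anti-isomorphism of posets
\[\Psi:\LAD\longrightarrow\smc{3}\Pi.\]
On the diagrams with empty second layer, it is Mizuno's bijection onto $\smc{2}\Pi$.
\end{thm}

The reversal of order is a convention. We use left modules, which are dual to the right modules of \cite{M2}. For $n=1,2,3$ the theorem gives $3$, $15$ and $167$ collections, whereas $[1,\Delta^2]$ has $3$, $19$ and $211$ elements.

Every braid $b$ defines a perfect complex $P_b$ over $\Pi$, and $\pi(b)$ is the SMC of $P_b$. The next result gives the exact range of this construction, with no bound on the number of terms. Put $b^*=\Delta b\Delta^{-1}$.

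\begin{thm}[Proposition \ref{silt}, Theorem \ref{range}]\label{C}
The complex $P_b$ is silting if and only if $b\preceq b^*\Delta^2$. Up to additive equivalence, the silting complexes obtained in this way are exactly the silting complexes $T$ with $\Hom(T,T[j])=0$ for all $j<-2$. Each of them is the image of a 3-term one under a derived autoequivalence.
\end{thm}

We do not classify the remaining SMCs. The last result shows that a finite description cannot be extended by even one more term.

\begin{thm}[Theorems \ref{four} and \ref{wild}]\label{Dd}
\begin{enumerate}
\item The set $\smc{d}\Pi$ is finite if and only if $d\leq3$ or the type is $A_1$, $A_2$, $A_3$, $D_{2m}$, $E_7$ or $E_8$.
\item Let $Q$ be a finite quiver in which every vertex is a source or a sink. In type $A_n$ with $n$ large, $\smc{4}\Pi$ has an interval isomorphic to $\smc{2}KQ$.
\end{enumerate}
\end{thm}

In (1), the division into types is due to \cite{Ka} and the earlier work above. What we add is the threshold between $d=3$ and $d=4$.

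Our key step is Proposition \ref{end}: the endomorphism algebra of every 2-term silting complex is an explicit factor algebra of $\Pi$. As in \cite{AM}, we compute inside the preprojective algebra of extended Dynkin type, using the tilting ideals of \cite{IR,BIRS}. The comparison of normal forms with cohomology follows an idea of Brav and Thomas \cite{BT}. The treatment of torsion classes of factor algebras follows \cite{DIRRT}.

\section{Preliminaries}

\textbf{Notation.}
The field $K$ is algebraically closed, and $\mathbb D=\Hom_K(-,K)$. Modules are finitely generated left modules. The vertices of the Dynkin graph are $1,\dots,n$, and $S_1,\dots,S_n$ are the simple $\Pi$-modules. We put $\sD=\Db(\md\Pi)$. Superscripts such as $\sD^{\leq0}$ and $\sD^{[-1,0]}$ restrict the degrees of cohomology.

\subsection{Simple-minded collections and aisles}
A set of objects of $\sD$ is a \emph{semibrick} if its members $X,Y$ satisfy
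\[\End(X)=K,\qquad \Hom(X,Y)=0\ \ (X\neq Y),\qquad \Hom(X,Y[j])=0\ \ (j<0).\]
An \emph{SMC} is a semibrick that generates $\sD$ as a thick subcategory. A complex $T\in\Kb(\proj\Pi)$ is \emph{silting} if it generates $\Kb(\proj\Pi)$ and $\Hom(T,T[j])=0$ for $j>0$. We identify silting complexes with the same additive closure.

By \cite{KY}, silting complexes, SMCs and bounded $t$-structures with length heart correspond bijectively. The aisle of $T$ consists of the $X$ with $\Hom(T,X[j])=0$ for $j>0$, and its coaisle is defined in the same way with $j<0$. The functor $\Hom(T,-)$ identifies the heart with $\md\End(T)^{\rm op}$, and the SMC consists of the simple objects of the heart.

We order SMCs and silting complexes by inclusion of aisles. An SMC is \emph{$d$-term} if it lies in $\sD^{[1-d,0]}$. Equivalently, its aisle $\U$ satisfies $\sD^{\leq1-d}\subseteq\U\subseteq\sD^{\leq0}$, or its silting complex is concentrated in degrees $1-d,\dots,0$.

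Let $(\T,\F)$ be a torsion pair in the heart of a $t$-structure with aisle $\U$. The \emph{tilt} at $\T$ is the $t$-structure whose aisle consists of the $X\in\U$ with zeroth cohomology in $\T$ \cite{HRS}. Each simple object of the new heart lies in $\T$ or in $\F[1]$.

\begin{prop}[\cite{IJY,BY,DIJ}]\label{known}
Let $\X$ be an SMC with heart $\HH$. Tilting is a poset isomorphism from the functorially finite torsion classes of $\HH$ to the interval of SMCs between $\X[1]$ and $\X$. This interval is finite if and only if $\HH$ has finitely many bricks.
\end{prop}

\subsection{Braid groups}
We recall some standard Garside theory \cite{De}. Let $\sigma_1,\dots,\sigma_n$ be the generators of $\Br$. We write $b\preceq c$ if $b^{-1}c$ is a positive braid. This makes $\Br$ a lattice with finite intervals. Lifting reduced words identifies $W$ and its weak order with $[1,\Delta]$. All products below are taken in $\Br$.

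We call $i$ an \emph{ascent} of $w\in W$ if $w\sigma_i\in W$, and a \emph{descent} otherwise. The element $\Delta^2$ is central, and $b\mapsto b^*$ is an order-preserving involution. We have $\sigma_i^*=\sigma_{i^*}$, where $i\mapsto i^*$ is the Nakayama permutation of $\Pi$.

The \emph{head} of a positive braid $g$ is $g\wedge\Delta$. A pair $(w,v)\in W\times W$ is \emph{normal} if every $i$ with $\sigma_i\preceq v$ is a descent of $w$. The map $(w,v)\mapsto wv$ is a bijection from the normal pairs to $[1,\Delta^2]$.

\subsection{Preprojective algebras of extended Dynkin type}
Let $\Lambda$ be the complete preprojective algebra of the extended Dynkin graph, with extending vertex $0$. Put $I=\Lambda e_0\Lambda$, so that $\Pi=\Lambda/I$ and $I^2=I$. Put $I_i=\Lambda(1-e_i)\Lambda$ for $1\leq i\leq n$. An unadorned $\Lo$ is taken over $\Lambda$. We use the following facts.

\begin{itemize}
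\item[(P1)] \cite{IR,BIRS} For a reduced word $w=\sigma_{i_1}\cdots\sigma_{i_l}\in W$, the ideal $I_w=I_{i_1}\cdots I_{i_l}$ depends only on $w$. It is a tilting module of projective dimension at most one on both sides, with endomorphism ring given by $\Lambda$. If $w,v,wv\in W$, then multiplication gives $I_w\Lo I_v\cong I_{wv}$. Moreover $I_\Delta=I$.
\item[(P2)] \cite{BIRS,CB} The algebra $\Lambda$ has global dimension two. For $\Pi$-modules $M,N$ there are natural isomorphisms $\Ext^{2-j}_\Lambda(M,N)\cong\mathbb D\Ext^j_\Lambda(N,M)$. The symmetric form on the root lattice satisfies
\[([M],[N])=\dim\Hom(M,N)+\dim\Hom(N,M)-\dim\Ext^1(M,N),\]
where $\Ext^1$ is the same over $\Pi$ and over $\Lambda$.
\item[(P3)] \cite{M1,DIJ} The map $w\mapsto\T_w=\Fac(I_w/I)$ is an anti-isomorphism from $W$ to the lattice of all torsion classes of $\md\Pi$.
\end{itemize}

Let $\F_w$ be the torsion-free class of $\T_w$. We have $\T_{\sigma_i}=\{M\mid\Hom(M,S_i)=0\}$ and $\F_{\sigma_i}=\add S_i$. Hence
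\begin{equation}\label{left}
\sigma_i\preceq v\iff S_i\notin\T_v\iff S_i\in\F_v\qquad(v\in W).
\end{equation}

By (P1), each $b\in\Br$ defines an invertible complex of bimodules $I_b$, with $I_{bc}\cong I_b\Lo I_c$. Put $\Phi_b=I_b\Lo-$. Let $\sC\subseteq\Db(\md\Lambda)$ consist of the complexes with cohomology in $\md\Pi$, and let $\rho:\sD\to\sC$ be the restriction functor.

The functor $\Phi_{\sigma_i}$ is the dual spherical twist along $S_i$. It preserves $\sC$, sends $S_i$ to $S_i[1]$, and fixes the $\Pi$-modules supported away from $i$ and its neighbors. It acts on the root lattice $K_0(\sC)$ as the $i$-th simple reflection. We put
\[\U_b=\Phi_b(\sC^{\leq0}),\qquad\A_b=\Phi_b(\md\Pi).\]
These are the aisle and the heart of a $t$-structure on $\sC$.

\section{Braids and 3-term SMCs}

In this section we prove Theorem \ref{A}. We first study the aisles $\U_b$ and then pull them back along $\rho$.

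\subsection{Aisles in the 2-Calabi--Yau category}
The two lemmas of this subsection are known in substance \cite{BT,MY}. We prove them in the form that we need.

\begin{lemm}\label{tilt}
Let $w\in W$. Then $\U_w=\{X\in\sC^{\leq0}\mid H^0X\in\T_w\}$, and in particular $\U_\Delta=\sC^{\leq-1}$. For each $i$ there is a brick $B_i(w)\in\md\Pi$ such that $\Phi_w(S_i)$ is $B_i(w)$ if $i$ is an ascent of $w$, and is $B_i(w)[1]$ if $i$ is a descent.
\end{lemm}

\begin{proof}
Since $\Phi_w^{-1}=\RHom_\Lambda(I_w,-)$, we have $X\in\U_w$ if and only if $\Hom(I_w,X[j])=0$ for all $j>0$. This space is an extension of $\Hom(I_w,H^jX)$ by $\Ext^1(I_w,H^{j-1}X)$. As $I_w$ is tilting, the condition says that $H^jX=0$ for $j>0$ and $H^0X\in\Fac I_w$. Now $II_w=I$, so a $\Pi$-module lies in $\Fac I_w$ if and only if it lies in $\T_w$.

Thus the simple object $\Phi_w(S_i)$ of $\A_w$ lies in $\T_w$ or in $\F_w[1]$. Its class $w[S_i]$ is a positive root exactly when $i$ is an ascent.
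\end{proof}

\begin{lemm}\label{order}
For $b,c\in\Br$ we have $\U_c\subseteq\U_b$ if and only if $b\preceq c$.
\end{lemm}

\begin{proof}
We may assume $b=1$. If $c$ is positive, then $\U_c\subseteq\U_1$ by Lemma \ref{tilt}.

For a positive braid $g$, let $\T_{h(g)}$ be the torsion class generated by $H^0(\U_g)$. For $u\in W$ we have $\U_g\subseteq\U_u$ if and only if $u\preceq h(g)$. We show by induction on length that $h(g)$ is the head $w$ of $g$. This is clear for $g=1$. Otherwise write $g=wg'$. Certainly $w\preceq h(g)$. If $w\neq h(g)$, then $w\sigma_i\preceq h(g)$ for some $i$, and so $\U_{g'}\subseteq\U_{\sigma_i}$. By induction $\sigma_i\preceq g'$. Hence $w\sigma_i\preceq g\wedge\Delta=w$, which is absurd.

If $c$ is not positive, write $c=\Delta^{-k}g$ with $k\geq1$, $g$ positive and $\Delta\not\preceq g$. Then $\U_c\subseteq\U_1$ would give $\U_g\subseteq\U_{\Delta^k}\subseteq\U_\Delta$, contradicting $h(g)\neq\Delta$.
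\end{proof}

\subsection{Silting complexes and their hearts}
For $b\in\Br$ put $P_b=\Pi\Lo I_b\in\Kb(\proj\Pi)$. By adjunction,
\begin{equation}\label{adj}
\Hom_\sD(P_b,X[j])\cong H^j(\Phi_b^{-1}\rho X)\qquad(X\in\sD).
\end{equation}

\begin{prop}\label{silt}
The complex $P_b$ is silting if and only if $b\preceq b^*\Delta^2$. In this case its aisle, coaisle and heart are the inverse images under $\rho$ of those of $\U_b$.
\end{prop}

\begin{proof}
Since $I_b$ generates $\Kb(\proj\Lambda)$, the complex $P_b$ generates $\Kb(\proj\Pi)$. Put $c=b^{-1}\Delta b$. Applying $\Phi_b^{-1}$ to the triangle $I\Lo I_b\to I_b\to\rho P_b$ gives a triangle
\begin{equation}\label{tri}
I_c\longrightarrow\Lambda\longrightarrow\Phi_b^{-1}\rho P_b\longrightarrow I_c[1].
\end{equation}
By \eqref{adj}, $P_b$ is silting if and only if $H^j(I_c)=0$ for $j\geq2$.

If this vanishing holds, then $\U_c\subseteq\sC^{\leq1}=\U_{\Delta^{-1}}$, so $\Delta c$ is positive by Lemma \ref{order}. Conversely, if $\Delta c$ is positive, then $I_c\cong\RHom_\Lambda(I,I_{\Delta c})$ has no cohomology in degrees $\geq2$, by (P1). Finally, $\Delta c=(b^*)^{-1}b\Delta^2$ is positive if and only if $b^*\preceq b\Delta^2$. Applying $*$ gives the stated condition. The last assertion is \eqref{adj}.
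\end{proof}

When $P_b$ is silting, we write $\pi(b)$ for its SMC and $\HH_b$ for its heart. The functor $\rho:\HH_b\to\A_b$ is exact and kills no nonzero object. Therefore
\begin{equation}\label{simple}
X\in\sD\text{ and }\rho X\text{ simple in }\A_b\quad\Longrightarrow\quad X\in\pi(b).
\end{equation}
If $b\in[1,\Delta^2]$, then $b\preceq\Delta^2\preceq b^*\Delta^2$ and $\sC^{\leq-2}\subseteq\U_b\subseteq\sC^{\leq0}$. So $\pi(b)$ is defined and is 3-term.

For $w\in W$ we put
\[J_w=I_{w^{-1}\Delta}\,I_w,\qquad\Pi_w=\Lambda/J_w,\]
where the product is that of ideals. We have $I=I^2\subseteq J_w$, so $\Pi_w$ is a factor algebra of $\Pi$. Every $\sigma_i$ occurs in $w$ or in $w^{-1}\Delta$, so $J_w\subseteq I_i$ and every $S_i$ is a $\Pi_w$-module.

\begin{prop}\label{end}
For $w\in W$, the right action of $\Lambda$ on $P_w$ induces an isomorphism $\Pi_w\cong\End(P_w)^{\rm op}$. Hence $\Phi_w^{-1}\rho$ restricts to an equivalence $\HH_w\to\md\Pi_w$.
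\end{prop}

\begin{proof}
Put $y=w^{-1}\Delta$, so that $I\cong I_w\Lo I_y$. Let $\mu:I_y\Lo I_w\to\Lambda$ be the multiplication map. The natural map $I\Lo I_w\to I_w$ and the map $\Phi_w(\mu)$ are both morphisms
\[I_w\Lo I_y\Lo I_w\longrightarrow I_w.\]
The source has no cohomology in positive degrees and the target is a module. Such a morphism is determined by its effect on $H^0$, and both maps induce $x\otimes x'\otimes x''\mapsto xx'x''$. So they coincide.

For $b=w$, the first map in \eqref{tri} is therefore $\mu$, and $H^0(\Phi_w^{-1}\rho P_w)=\Lambda/I_yI_w$. Under \eqref{adj}, the ring homomorphism $\Lambda\to\End(P_w)^{\rm op}$ is $H^0$ of the second map in \eqref{tri}. This proves the first assertion. The second follows because \eqref{adj} identifies $\Hom(P_w,-)$ with $\Phi_w^{-1}\rho$ on $\HH_w$, compatibly with the action of $\Lambda$.
\end{proof}

Let $\Theta_w:\md\Pi_w\to\HH_w$ be a quasi-inverse. Thus $\rho\Theta_w(M)\cong\Phi_w(M)$.

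\subsection{The classification}
Let $\sT$ be $\sC$ or $\sD$. We call a subcategory $\U\subseteq\sT$ \emph{intermediate} if it is closed under extensions and $[1]$, and $\sT^{\leq-2}\subseteq\U\subseteq\sT^{\leq0}$. For $w\in W$, let $\sT_w^{\leq0}$ be the aisle of the tilt of the standard $t$-structure at $\T_w$. Its heart is $\A_w$ if $\sT=\sC$, and $\HH_w$ if $\sT=\sD$. The next lemma is a version of the reduction step in \cite[Section 2]{AM}.

\begin{lemm}\label{two}
Let $\U\subseteq\sT$ be intermediate, and let $\T_w$ be the torsion class generated by $H^0(\U)$. Then $\sT_w^{\leq-1}\subseteq\U\subseteq\sT_w^{\leq0}$. Moreover, there is $v\in W$ such that $\U=\U_{wv}$ if $\sT=\sC$, and $\U=\rho^{-1}(\U_{wv})$ if $\sT=\sD$.
\end{lemm}

\begin{proof}
The modules $M$ with $M[1]\in\U$ are closed under extensions. They are closed under quotients because $(\md\Pi)[2]\subseteq\U$. They include $H^0X$ for every $X\in\U$, by the triangle $X[1]\to(H^0X)[1]\to(\tau^{\leq-1}X)[2]$. Hence $\T_w[1]\subseteq\U$, which gives $\sT_w^{\leq-1}\subseteq\U$. The other inclusion holds by the choice of $w$.

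Consequently, an object of $\sT_w^{\leq0}$ lies in $\U$ if and only if its zeroth cohomology for the tilted $t$-structure does. Also, the objects of $\U$ in the tilted heart are closed under extensions and quotients, so they form a torsion class. Thus $\U$ is the aisle of the tilt at this class.

If $\sT=\sC$, the class is $\Phi_w(\T_v)$ for some $v$, so $\U=\U_{wv}$. If $\sT=\sD$, the class is $\Theta_w(\T')$ for a torsion class $\T'$ of $\md\Pi_w$. Let $\T_v$ consist of the $\Pi$-modules filtered by objects of $\T'$. Then $\T_v\cap\md\Pi_w=\T'$, so $\U=\rho^{-1}(\U_{wv})$.
\end{proof}

For $w,v,v'\in W$, write $v\sim_wv'$ if $\T_v\cap\md\Pi_w=\T_{v'}\cap\md\Pi_w$. By Proposition \ref{end}, this is equivalent to $\pi(wv)=\pi(wv')$. The following is a special case of results of \cite{DIRRT}.

\begin{lemm}\label{cong}
Each class of $\sim_w$ is an interval of $W$. If $i$ is an ascent of $v$, then $v\sim_wv\sigma_i$ if and only if $J_wB_i(v)\neq0$. Hence $v$ is the least (resp.\ greatest) element of its class if and only if $J_wB_i(v)=0$ for all descents (resp.\ ascents) $i$ of $v$.
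\end{lemm}

\begin{proof}
A class corresponds to a torsion pair $(\T',\F')$ of $\md\Pi_w$. It consists of the $v$ with $\T'\subseteq\T_v$ and $\F'\subseteq\F_v$, so it is an interval.

Let $i$ be an ascent of $v$ and put $B=B_i(v)=B_i(v\sigma_i)$. The objects of $\U_1$ that are right orthogonal to $\U_{\sigma_i}$ form $\add S_i$. Applying $\Phi_v$ gives $\T_v\cap\F_{v\sigma_i}=\add B$. If $J_wB=0$, then $B$ shows that $v\not\sim_wv\sigma_i$. Suppose $J_wB\neq0$, and let $M\in\T_v\cap\md\Pi_w$. The largest quotient of $M$ in $\F_{v\sigma_i}$ lies in $\add B$ and is annihilated by $J_w$. It is therefore zero, and $M\in\T_{v\sigma_i}$.
\end{proof}

We call a normal pair $(w,v)$ \emph{reduced} if $J_wB_i(v)=0$ for every descent $i$ of $v$.

\begin{thm}\label{class}
\begin{enumerate}
\item The map $\pi:[1,\Delta^2]\to\smc{3}\Pi$ is a surjective lattice anti-homomorphism.
\item If $(w,v)$ is normal, then the fiber containing $wv$ is $\{wv'\mid v'\sim_wv\}$.
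\item The map $\pi$ restricts to an anti-isomorphism from the subposet $\{wv\mid(w,v)\text{ reduced}\}$ of $\Br$ to $\smc{3}\Pi$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemmas \ref{order} and \ref{two}, the map $b\mapsto\U_b$ is an anti-isomorphism from $[1,\Delta^2]$ to the intermediate subcategories of $\sC$. By Lemma \ref{two} and Proposition \ref{silt}, the intermediate subcategories of $\sD$ are exactly the aisles of 3-term SMCs, and $\pi$ is surjective.

In both categories, an intersection of intermediate subcategories is intermediate. So meets are given by intersections of aisles. The dual of the proof of Lemma \ref{two} uses the torsion-free class generated by the cohomology in degree $-2$. It shows that every subcategory between $\sT^{\geq0}$ and $\sT^{\geq-2}$ which is closed under extensions and $[-1]$ is a coaisle. So joins are given by intersections of coaisles. Since $\rho^{-1}$ preserves intersections, (1) follows.

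(2) We first recover $w$ from $\U=\rho^{-1}(\U_{wv})$. Let $\T_h$ be the torsion class generated by $H^0(\U)$, so that $w\preceq h$. Suppose $w\sigma_i\preceq h$ for some $i$. Then $i$ is an ascent of $w$, so $S_i\in\T_v$ by normality and \eqref{left}. Thus $\Theta_w(S_i)\in\U$. But $\Phi_w(S_i)\notin\U_{w\sigma_i}$, which contradicts $\U\subseteq\rho^{-1}(\U_h)$. Hence $h=w$.

It follows that a normal pair $(w',v')$ in the same fiber has $w'=w$, and then $v'\sim_wv$. The converse is clear. Note also that normality is constant on each class of $\sim_w$, by \eqref{left} and because the $S_i$ are $\Pi_w$-modules.

(3) By (2) and Lemma \ref{cong}, the reduced pairs give the least elements of the fibers. Let $b$ be such an element, and suppose $\pi(b)\geq\pi(c)$. Then $\pi(b\wedge c)=\pi(b)$ by (1), so $b\preceq b\wedge c\preceq c$.
\end{proof}

\begin{prop}\label{members}
Let $(w,v)$ be reduced, and let $v^\uparrow$ be the greatest element of the $\sim_w$-class of $v$. Then $\pi(wv)$ consists of the objects
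\[\Theta_w(B_i(v))[1]\quad(i\text{ a descent of }v),\qquad\Theta_w(B_i(v^\uparrow))\quad(i\text{ an ascent of }v^\uparrow).\]
\end{prop}

\begin{proof}
These objects are defined by Lemma \ref{cong}. They belong to $\pi(wv)=\pi(wv^\uparrow)$ by \eqref{simple}.

Any member $X$ of $\pi(wv)$ is either $\Theta_w(M)$ with $M\in\T_{v^\uparrow}$, or $\Theta_w(M)[1]$ with $M\in\F_v$, where $M$ is a $\Pi_w$-module. In the first case, take a simple subobject of $M$ in $\A_{v^\uparrow}$. There are no nonzero maps from $(\md\Pi)[1]$ to $M$, so this subobject is $B_i(v^\uparrow)$ for an ascent $i$. We obtain a nonzero map $\Theta_w(B_i(v^\uparrow))\to X$ between simple objects, which must be an isomorphism. In the second case, argue in the same way with a simple quotient of $M[1]$ in $\A_v$.
\end{proof}

\begin{remk}
If $i^*=i$ for all $i$, then $J_w=I$ for all $w$ and $\pi$ is bijective, in agreement with \cite{AM}.
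\end{remk}

\subsection{Semibricks}
For a set $\sS\subseteq\sD^{[-2,0]}$, let $\U(\sS)$ be the smallest intermediate subcategory containing $\sS$.

\begin{lemm}\label{common}
If $\sS\subseteq\sD^{[-2,0]}$ is a semibrick, then $\U(\sS)$ is the aisle of a 3-term SMC whose heart contains $\sS$.
\end{lemm}

\begin{proof}
The first claim is Lemma \ref{two}. The category $\U(\sS)[1]$ is the extension closure of $\sD^{\leq-3}$ and the $\sS[j]$ with $j>0$. It therefore has no nonzero maps to $\sS$.
\end{proof}

For any finite-dimensional algebra, Asai \cite{As} and Gupta and Zhou \cite{GZ} match SMCs with left finite semibricks. For $\Pi$ and three terms, no finiteness condition is needed.

\begin{cor}\label{semi}
The map $\X\mapsto\X\cap\sD^{[-1,0]}$ is a bijection from $\smc{3}\Pi$ to the set of all semibricks in $\sD^{[-1,0]}$.
\end{cor}

\begin{proof}
Let $\sS\subseteq\sD^{[-1,0]}$ be a semibrick, and let $\X$ be the SMC with aisle $\U(\sS)$. Each $X\in\X$ receives a nonzero map from $\sS$ or from $\sD^{\leq-2}$. Suppose that $X$ is a subobject of $S'\in\sS$ in the heart. For $Z\in\sD^{\leq-2}$ we have $\Hom(Z,X)\subseteq\Hom(Z,S')=0$. So there is a nonzero composite $S\to X\to S'$ with $S\in\sS$. It is an isomorphism, and hence $X\cong S'$. This proves $\sS\subseteq\X$. A member of $\X\cap\sD^{[-1,0]}$ receives no nonzero map from $\sD^{\leq-2}$. It thus receives one from $\sS$, and so belongs to $\sS$. This proves surjectivity.

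Now let $\X=\pi(wv)$ with $(w,v)$ reduced, and put $\sS=\X\cap\sD^{[-1,0]}$. By Proposition \ref{members}, the other members of $\X$ lie in $\HH_w[1]\subseteq\sD^{\leq-1}$. So $H^0(\sS)$ and $H^0(\X)$ generate the same torsion class, which is $\T_w$ by the proof of Theorem \ref{class}(2). Lemma \ref{two} gives $\HH_w[1]\subseteq\U(\sS)$. Hence $\U(\sS)$ is the aisle of $\X$, and $\sS$ determines $\X$.
\end{proof}

\section{Layered arc diagrams}

In this section $\Pi$ has type $A_n$, and we translate the classification into arcs. We write $w\in W$ as a permutation $w_1\cdots w_{n+1}$.

\subsection{Arcs and arc modules}
Place the points $1,\dots,n+1$ on a horizontal line. The $i$-th \emph{gap} lies between $i$ and $i+1$. An \emph{arc} $\beta$ joins two points $p<q$ and passes above or below each point between them.

The module $S(\beta)$ has the space $K$ at the vertices $p,\dots,q-1$. For $p<k<q$, the arrow $k-1\to k$ acts as the identity if $\beta$ passes above $k$, and the arrow $k\to k-1$ does so if $\beta$ passes below $k$. All other arrows act as zero.

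We say that $\beta$ \emph{falls across} the $i$-th gap if $p\leq i<q$ and $\beta$ passes neither below $i$ nor above $i+1$. This means exactly that $S_i$ is a submodule of $S(\beta)$.

A set of arcs is \emph{noncrossing} if no two of them cross, share a left endpoint, or share a right endpoint. Let $\NAD$ be the set of noncrossing arc diagrams.

For $w\in W$, let $\gamma_i(w)$ be the arc joining $w_i$ and $w_{i+1}$ which passes below the intermediate points occurring earlier in $w$, and above those occurring later. It is \emph{green} if $w_i>w_{i+1}$ and \emph{red} otherwise. These $n$ arcs form the double arc diagram $\D(w)$. Its green and red parts are $\G(w)$ and $\R(w)$. Put $X_i(w)=S(\gamma_i(w))[1]$ if $\gamma_i(w)$ is green, and $X_i(w)=S(\gamma_i(w))$ if it is red.

We recall the known results. They are transported to left modules by $\mathbb D$ for modules, and by $X\mapsto(\mathbb DX)[1]$ for SMCs.

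\begin{thm}[\cite{R,M2}]\label{miz}
The maps $\G,\R:W\to\NAD$ are bijections, and $S$ identifies $\NAD$ with the semibricks in $\md\Pi$. The map $w\mapsto\{X_1(w),\dots,X_n(w)\}$ is an anti-isomorphism $W\to\smc{2}\Pi$.
\end{thm}

The class of $X_i(w)$ is the root $w[S_i]$. On the other hand, this 2-term SMC is $\pi(u)$ for some $u\in W$, and the members $\Theta_u(S_i)$ of $\pi(u)$ have classes $u[S_i]$. An element of $W$ is determined by the image of the set of simple roots, so $u=w$. Hence
\begin{equation}\label{ident}
X_i(w)\cong\Theta_w(S_i),\qquad B_i(w)\cong S(\gamma_i(w)).
\end{equation}

\subsection{Admissible arcs}

\begin{defi}\label{lad}
Let $w\in W$. A pair $s<t$ of points is \emph{low} if $w_a+w_c<n+2$ whenever $a\leq s$ and $c\geq t$. It is \emph{high} if $w_a+w_c>n+2$ for all such $a,c$.

An arc $\beta$ from $p$ to $q$ is \emph{$w$-admissible} if there is no pair $p\leq s<t\leq q$ of either of the following kinds:
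\begin{itemize}
\item the pair is low and $\beta$ passes above every point strictly between $s$ and $t$;
\item the pair is high and $\beta$ passes below every point strictly between $s$ and $t$.
\end{itemize}

A \emph{layered arc diagram} is a pair $(\D(w),\G)$ with $w\in W$ and $\G\in\NAD$ such that every arc $\beta\in\G$ satisfies:
\begin{itemize}
\item[(L1)] $\beta$ is $w$-admissible;
\item[(L2)] if $\beta$ falls across the $i$-th gap, then $\gamma_i(w)$ is green.
\end{itemize}
We write $\G=\G(v)$, and we order the set $\LAD$ of these diagrams by the prefix order on the braids $wv$.
\end{defi}

\begin{lemm}\label{adm}
We have $J_wS(\beta)=0$ if and only if $\beta$ is $w$-admissible.
\end{lemm}

\begin{proof}
For $s<t$, let $U(s,t)$ be the module of the arc from $s$ to $t$ that passes above all intermediate points. It is uniserial with top $S_s$ and socle $S_{t-1}$. Put $U(s,t)=0$ for $s\geq t$. Then $I_kU(s,t)$ is $U(s+1,t)$ if $k=s$, and $U(s,t)$ otherwise.

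We claim that for $x\in W$,
\[I_xU(s,t)=U(\max\{x_1,\dots,x_s\},t).\]
Write $x=\sigma_kx'$ with $x'\in W$. Then $k$ precedes $k+1$ in $x'$, and $x$ is obtained by exchanging these two values. The maximum of the first $s$ entries therefore increases by one if it was $k$, and is unchanged otherwise. The claim follows by induction.

Put $m=\max\{w_1,\dots,w_s\}$ and $y=w^{-1}\Delta$, so that $y_j=w^{-1}(n+2-j)$. The claim gives
\[J_wU(s,t)=I_yU(m,t)=U(\max\{y_1,\dots,y_m\},t).\]
This is nonzero exactly when all values $\geq n+2-m$ occur in $w$ before position $t$. That is the condition for $(s,t)$ to be low.

The symmetry $i\mapsto n+1-i$ of the Dynkin graph rotates arcs by a half turn and replaces $w$ by $w^*$, where $w^*_j=n+2-w_{n+2-j}$. It exchanges low and high pairs. So the module of the arc from $s$ to $t$ passing below all intermediate points is not annihilated by $J_w$ exactly when $(s,t)$ is high.

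Finally, the uniserial modules given by such subarcs of $\beta$ are subquotients of $S(\beta)$. Conversely, $S(\beta)$ is the sum of the submodules generated by its basis vectors, and each of these embeds in a direct sum of at most two such uniserial modules. So $J_w$ annihilates $S(\beta)$ if and only if it annihilates all of them.
\end{proof}

\subsection{From diagrams to complexes}
Let $\beta$ be a $w$-admissible arc from $p$ to $q$. We define a complex $S_w(\beta)\in\sD$ by gluing $X_p(w),\dots,X_{q-1}(w)$ along $\beta$. If $q=p+1$, put $S_w(\beta)=X_p(w)$. Otherwise let $\beta'$ be the subarc from $p$ to $q-1$, and define $S_w(\beta)$ by a nonsplit triangle
\begin{align*}
X_{q-1}(w)\to S_w(\beta)\to S_w(\beta')\to X_{q-1}(w)[1]&\quad\text{if $\beta$ passes above $q-1$},\\
S_w(\beta')\to S_w(\beta)\to X_{q-1}(w)\to S_w(\beta')[1]&\quad\text{if $\beta$ passes below $q-1$}.
\end{align*}

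\begin{lemm}\label{glue}
In each case the connecting morphism exists and is unique up to a scalar. Moreover $S_w(\beta)\cong\Theta_w(S(\beta))$.
\end{lemm}

\begin{proof}
We use induction on $q-p$, starting from \eqref{ident}. In the first case, the space of connecting morphisms is $\Ext^1_{\Pi_w}(S(\beta'),S_{q-1})$. It is a subspace of $\Ext^1_\Pi(S(\beta'),S_{q-1})$, which has dimension one by (P2). By Lemma \ref{adm}, it contains the nonsplit extension $S(\beta)$. The second case is symmetric.
\end{proof}

Let $(\D(w),\G(v))\in\LAD$. Starting from $v$, exchange two adjacent entries whenever their arc is red and not $w$-admissible, until no such entries remain. By Lemmas \ref{cong} and \ref{adm}, the result is $v^\uparrow$, whatever choices are made. We define
\[\Psi(\D(w),\G(v))=\{S_w(\beta)[1]\mid\beta\in\G(v)\}\sqcup\{S_w(\beta)\mid\beta\in\R(v^\uparrow)\}.\]

\begin{thm}\label{typeA}
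The map $\Psi:\LAD\to\smc{3}\Pi$ is an anti-isomorphism of posets. We have $\Psi(\D(w),\emptyset)=\{X_1(w),\dots,X_n(w)\}$.
\end{thm}

\begin{proof}
We claim that $S_i\in\F_v$ if and only if $S_i$ is a submodule of $B_j(v)$ for some descent $j$ of $v$. One direction holds because $B_j(v)\in\F_v$. Conversely, if $S_i\in\F_v$, then $S_i[1]$ has a simple quotient in $\A_v$. This quotient is not a module, so it is $B_j(v)[1]$ for a descent $j$.

By the claim, \eqref{left} and \eqref{ident}, condition (L2) says that $(w,v)$ is normal. By Lemma \ref{adm}, condition (L1) then says that it is reduced. Proposition \ref{members} and Lemma \ref{glue} give $\Psi(\D(w),\G(v))=\pi(wv)$, so Theorem \ref{class}(3) applies. If $v=1$, then $v^\uparrow=1$ because every $S_i$ is a $\Pi_w$-module. This gives the last assertion.
\end{proof}

\begin{exam}
Let $n=2$. For $w=123$ the second layer must be empty, and for $w=321$ all six diagrams are allowed. Each of the other four permutations allows only the empty diagram and one short arc. So there are $1+6+8=15$ collections.

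For example, take $w=v=213$. Then $X_1(w)=S_1[1]$ and $X_2(w)=\Pi e_2$. The pair $(1,3)$ is high, and the red arc of $v$ passes below $2$. Hence $v^\uparrow=231$, and the collection is $\{S_1[2],\Pi e_2\}$.
\end{exam}

\begin{exam}
Let $n=3$. There are $211$ normal pairs. The permutations $w$ with a low pair are listed below, each with the number of normal pairs $(w,v)$ that violate (L1).
\[\begin{array}{cccccccc}
1243&1342&1423&1432&2341&2431&3241&3421\\ \hline
1&1&3&6&2&2&5&2
\end{array}\]
No permutation has both a low and a high pair, and by symmetry the high pairs exclude another $22$. Thus $\smc{3}\Pi$ has $211-44=167$ elements.
\end{exam}

\section{Beyond three terms}

In this section we prove Theorems \ref{C} and \ref{Dd}. The Dynkin type is again arbitrary. Let $\nu=\mathbb D\Pi\otimes_\Pi-$ be the Nakayama functor. It is an exact autoequivalence of $\md\Pi$, and $\nu S_i\cong S_{i^*}$.

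We have $\Tor_1^\Lambda(\Pi,\Pi)=I/I^2=0$. By (P2), the bimodule $N=\Tor^\Lambda_2(\Pi,\Pi)$ is isomorphic to $\Hom_\Pi(\mathbb D\Pi,\Pi)$, so $N\otimes_\Pi-\cong\nu^{-1}$. Thus there is a triangle of complexes of $\Pi$-bimodules
\begin{equation}\label{bimod}
N[2]\longrightarrow\Pi\Lo\Pi\longrightarrow\Pi\longrightarrow N[3].
\end{equation}
Tensor it with $X\in\sD$ and apply $\Hom_\sD(-,Y[j])$. This gives a long exact sequence
\begin{equation}\label{les}
\begin{split}
\cdots\to\Hom_\sD(X,\nu Y[j-3])&\to\Hom_\sD(X,Y[j])\to\Hom_\sC(\rho X,\rho Y[j])\\
&\to\Hom_\sD(X,\nu Y[j-2])\to\cdots.
\end{split}
\end{equation}

\subsection{Silting complexes of arbitrary length}
The autoequivalences in the next lemma come from the tilting complexes of \cite{AM}.

\begin{lemm}\label{auto}
If $g\in\Br$ satisfies $g^*=g$, then there is an autoequivalence $G_g$ of $\Kb(\proj\Pi)$ with $G_g(P_b)\cong P_{gb}$ for all $b\in\Br$.
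\end{lemm}

\begin{proof}
The head of a $*$-fixed positive braid is $*$-fixed. So the group of $*$-fixed braids is generated by the $*$-fixed elements of $W$, and we may assume $g=w\in W$.

With $y=w^{-1}\Delta$ we now have $wy=yw=\Delta$. The proof of Proposition \ref{end} shows that $\Phi_w^{-1}\rho P_w\cong\Pi$. Hence $P_w$ is a tilting complex with $\End(P_w)^{\rm op}=\Pi$. We also have isomorphisms of complexes of bimodules
\[I\Lo I_w\cong I_w\Lo I_y\Lo I_w\cong I_w\Lo I,\]
compatible with the multiplication maps to $I_w$. Taking cones gives $\Pi\Lo I_w\cong I_w\Lo\Pi$.

Let $\Omega=\Pi\Lo I_w\Lo\Pi$, a complex of $\Pi$-bimodules. As a complex of $\Pi$-$\Lambda$-bimodules, it is isomorphic to $(\Pi\Lo\Pi)\Lo_\Pi P_w$. By \eqref{bimod} it fits into a triangle $N\otimes_\Pi P_w[2]\to\Omega\to P_w$. Since $P_w$ has cohomology only in degrees $-1$ and $0$, the truncation $\Omega'=\tau^{\geq-1}\Omega$ is isomorphic to $P_w$ as a complex of $\Pi$-$\Lambda$-bimodules.

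So $\Omega'$ is a tilting complex of left $\Pi$-modules, and the right action identifies $\Pi$ with $\End(\Omega')^{\rm op}$. Therefore $G_w=\Omega'\Lo_\Pi-$ is an equivalence, and $G_w(P_b)\cong P_w\Lo I_b\cong P_{wb}$.
\end{proof}

\begin{thm}\label{range}
The following are equivalent for a silting complex $T$.
\begin{enumerate}
\item $\Hom(T,T[j])=0$ for all $j<-2$.
\item $\add T=\add G_g(P_c)$ for some $g=g^*$ and some $c\in[1,\Delta^2]$.
\item $\add T=\add P_b$ for some braid $b$ with $b\preceq b^*\Delta^2$.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (2) implies (1) because $P_c$ is 3-term. It implies (3) by Lemma \ref{auto} and Proposition \ref{silt}.

Assume (3), and put $g=b\wedge b^*$. Then $g^*=g$ and $g\preceq b\preceq b\Delta^2\wedge b^*\Delta^2=g\Delta^2$. So (2) holds with $c=g^{-1}b$.

Assume (1). The aisle of $P_{\Delta^k}$ is $\sD^{\leq-k}$, so there are $*$-fixed braids $g$ with $P_g\geq T$. Choose $l$ such that the aisle of $T$ contains $\sD^{\leq-l}$. For every such $g$, the aisle $\U_g$ contains all $S_i[l]$, so $g\preceq\Delta^l$ by Lemma \ref{order}. Since intervals are finite, we can choose $g$ maximal. Let $T'$ be a minimal complex representing $G_g^{-1}(T)$. It is concentrated in degrees $\leq0$.

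Fix $i$ and put $z=\sigma_i\vee\sigma_{i^*}\in W$, which is $*$-fixed. By maximality, $T'$ is not in the aisle of $P_z$. Hence $H^0(T')\notin\T_z=\T_{\sigma_i}\cap\T_{\sigma_{i^*}}$, so $H^0(T')$ has $S_i$ or $S_{i^*}$ as a quotient. It follows that every indecomposable projective module is a summand of the degree zero term of $T'\oplus\nu T'$.

Let $-r$ be the lowest degree in which $T'$ is nonzero. The identity of an indecomposable summand of that term defines a chain map $T'\to(T'\oplus\nu T')[r]$. It is not null-homotopic, because the complexes are minimal. If $r>2$, however, then $\Hom(T',T'[r])=0$ and
\[\Hom(T',\nu T'[r])\cong\mathbb D\Hom(T',T'[-r])=0\]
by Serre duality and (1). So $r\leq2$, and $T'$ is 3-term. Theorem \ref{class} now gives (2).
\end{proof}

\subsection{4-term SMCs}
In the types of the next theorem, $\smc{d}\Pi$ is infinite for some $d$ by \cite[Theorem A.1]{Ka}. We need the value $d=4$, and we give a uniform proof.

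\begin{thm}\label{four}
In types $A_n$ $(n\geq4)$, $D_{2m+1}$ $(m\geq2)$ and $E_6$, the set $\smc{4}\Pi$ is infinite.
\end{thm}

\begin{proof}
Choose a vertex $k\neq k^*$, taking $k=1$ in type $A$. Then $k$ and $k^*$ are not adjacent. Orient the path from $k$ to $k^*$ so that $k$ is a sink and $k^*$ is a source. In type $A$, also require the orientation $2\to3$. Let $B$ be the $\Pi$-module with $K$ at each vertex of this path, identity maps along the chosen arrows, and zero elsewhere.

The module $B$ is a brick. It is not projective: in type $A$ its top is not simple, and in the other types it is not sincere.

Put $w=\sigma_k$ and $y=w^{-1}\Delta$. Since $I_kI_y=I$, the image of $I_y$ in $\Pi$ lies in the socle. The socle of a self-injective algebra annihilates every indecomposable nonprojective module, so $J_wB=0$. Put
\[X=\Theta_w(B)\in\sD^{[-1,0]},\qquad Y=S_k[2].\]

We have $([B],[S_k])=([B],[S_{k^*}])=1$. By (P2), the graded spaces $\Ext_\Lambda^\bullet(B,S_k)$ and $\Ext_\Lambda^\bullet(B,S_{k^*})$ are one-dimensional, in degrees $2$ and $0$ respectively. Also $\Phi_w(S_k)=S_k[1]$ and $\Phi_w(S_{k^*})=S_{k^*}$. Hence
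\[\Hom_\sC(\rho X,S_k[j])=\begin{cases}K&j=3,\\0&j\neq3,\end{cases}\qquad
\Hom_\sC(\rho X,S_{k^*}[j])=\begin{cases}K&j=0,\\0&j\neq0.\end{cases}\]
Apply \eqref{les} to $S_{k^*}$. As $X\in\sD^{\leq0}$, we get $\Hom_\sD(X,S_{k^*})=K$, and $\Hom_\sD(X,S_{k^*}[j])=0$ for all other $j\leq1$. Next apply \eqref{les} to $S_k$. We get $\Hom_\sD(X,S_k[j])=0$ for $j\leq2$, and an exact sequence
\[0\to K\to\Hom_\sD(X,S_k[3])\to K\to0.\]
For degree reasons, $\Hom_\sD(Y,X[j])=0$ for $j\leq0$.

Thus $\{X,Y\}$ is a semibrick in $\sD^{[-2,0]}$ with $\dim\Hom_\sD(X,Y[1])=2$. By Lemma \ref{common}, it lies in the heart of a 3-term SMC $\X$. The nonsplit extensions of $X$ by $Y$ form a family of pairwise nonisomorphic bricks in this heart, indexed by the projective line. By Proposition \ref{known}, there are infinitely many SMCs between $\X[1]$ and $\X$. All of them are 4-term.
\end{proof}

In the remaining types, $\smc{d}\Pi$ is finite for all $d$. This is \cite[Theorem 3.1]{Ka} for $A_3$. For the others see \cite{AM,AK,AD} and \cite[Example 2.9]{Ka}. Together with Theorem \ref{class}, this proves Theorem \ref{Dd}(1). For the second part we first construct arcs with prescribed morphism spaces.

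\begin{lemm}\label{matrix}
Let $(d_{ij})$ be an $a\times c$ matrix of nonnegative integers. On sufficiently many points there are arcs $\beta_1,\dots,\beta_a$ and $\delta_1,\dots,\delta_c$ such that
\[\dim\Hom(S(\beta_i),S(\delta_j))=d_{ij},\]
and such that the $S(\beta_i)$, and likewise the $S(\delta_j)$, form a semibrick with no $\Ext^1$ between any of its members.
\end{lemm}

\begin{proof}
Let $h_\beta(k)$ be $1$, $0$ or $-1$ according as $\beta$ passes above $k$, has $k$ as an endpoint, or passes below $k$. Let $\beta,\delta$ be arcs with no common endpoint. List from left to right the signs of the nonzero values of $h_\beta-h_\delta$, at the points where both are defined.

A homomorphism $S(\beta)\to S(\delta)$ is given by one scalar for each stretch between two consecutive signs. The only relations are that the scalar vanishes to the right of a $+$ and to the left of a $-$. So $\dim\Hom(S(\beta),S(\delta))$ is the number of occurrences of ${-}{+}$ in the list.

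Arrange the points from left to right as follows:
\begin{itemize}
\item the left endpoints of $\beta_a,\dots,\beta_1,\delta_c,\dots,\delta_1$;
\item for each $(i,j)$, in order of weakly increasing $i-j$, a block consisting of $d_{ij}$ repetitions of two points labelled $(i,j-1)$ and $(i-1,j)$;
\item the right endpoints of $\delta_c,\dots,\delta_1,\beta_a,\dots,\beta_1$.
\end{itemize}
Each arc passes above the left endpoints and below the right endpoints in its range. At a point labelled $(f,g)$, the arc $\beta_i$ passes above if and only if $i>f$, and $\delta_j$ passes above if and only if $j>g$.

For $i>i'$ we have $h_{\beta_i}\geq h_{\beta_{i'}}$. So there are no morphisms between $S(\beta_i)$ and $S(\beta_{i'})$ in either direction. Their classes are orthogonal roots, since the four endpoints are distinct. By (P2), $\Ext^1$ vanishes between them, and also from each of them to itself. The same holds for the $\delta_j$.

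For the pair $(\beta_i,\delta_j)$, a point labelled $(f,g)$ gives $+$ exactly when $i>f$ and $j\leq g$. It gives $-$ exactly when $i\leq f$ and $j>g$. So the block of $(i',j')\neq(i,j)$ can give $+$ only if $i'-j'<i-j$, and $-$ only if $i'-j'>i-j$. Left endpoints give only $+$, and right endpoints give only $-$. The list is therefore
\[{+}\cdots{+}\,({-}{+})^{d_{ij}}\,{-}\cdots{-},\]
which has $d_{ij}$ occurrences of ${-}{+}$.
\end{proof}

\begin{thm}\label{wild}
Let $Q$ be a finite quiver in which every vertex is a source or a sink. In type $A_n$ with $n$ large, $\smc{4}\Pi$ has an interval isomorphic to $\smc{2}KQ$.
\end{thm}

\begin{proof}
Apply Lemma \ref{matrix}, where $d_{ij}$ is the number of arrows from the $i$-th source to the $j$-th sink. Suppose the arcs use the points $1,\dots,m+1$, and let $n\geq2m+1$. The vertex sets $L=\{1,\dots,m\}$ and $L^*$ are then disjoint and not adjacent.

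Put $M_i=S(\beta_i)$ and $N_j=\nu^{-1}S(\delta_j)$. These modules are supported on $L$ and $L^*$ respectively, so $\Ext^\bullet_\Lambda(M_i,N_j)=0$. By \eqref{les},
\[\Hom_\sD(M_i,N_j[3])\cong\Hom_\Pi(M_i,\nu N_j)\cong K^{d_{ij}}.\]

Let $W_L$ and $W_{L^*}$ be the parabolic subgroups, and let $z$ be the longest element of $W_{L^*}$. By Theorem \ref{miz} and \eqref{ident}, there is $u\in W_L$ such that the $M_i$ are the $B_k(u)$ for the ascents $k\in L$. Likewise there is $v\in W_{L^*}$ such that the $N_j$ are the $B_k(v)$ for the descents $k$. Put $b=(uv)z$. Since $uv\in W$, we have $b\in[1,\Delta^2]$.

The functor $\Phi_z$ sends $\{S_k\mid k\in L^*\}$ onto $\{S_k[1]\mid k\in L^*\}$. Moreover $\Phi_v$ and $\Phi_z$ fix the modules supported on $L$, and $\Phi_u$ fixes those supported on $L^*$. Hence the $M_i$ and the $N_j[2]$ are simple objects of $\A_b$. By \eqref{simple}, they belong to $\pi(b)$.

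Let $\mathcal W$ be the Serre subcategory of $\HH_b$ that they generate. It is the module category of a finite-dimensional algebra. We have $\Hom_\sD(N_j[2],M_i[1])=0$, so the only extensions between its simple objects are the spaces $\Hom_\sD(M_i,N_j[3])$. Its $\Ext$-quiver is therefore $Q$. As $Q$ has no paths of length two, $\mathcal W$ is the category of representations of $Q$.

A torsion class is functorially finite exactly when it has the form $\Fac M$. So the functorially finite torsion classes of $\mathcal W$ form the interval $[0,\mathcal W]$ among those of $\HH_b$. By Proposition \ref{known}, which holds equally for $KQ$, this interval is isomorphic both to $\smc{2}KQ$ and to an interval of SMCs lying between $\pi(b)[1]$ and $\pi(b)$. These SMCs are 4-term.
\end{proof}

\begin{thebibliography}{DIRRT}
\bibitem[AK]{AK} T. Adachi, R. Kase, \emph{Examples of tilting-discrete self-injective algebras which are not silting-discrete}, arXiv:2012.14119.
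\bibitem[AM]{AM} T. Aihara, Y. Mizuno, \emph{Classifying tilting complexes over preprojective algebras of Dynkin type}, Algebra Number Theory 11 (2017), 1287--1315.
\bibitem[As]{As} S. Asai, \emph{Semibricks}, Int. Math. Res. Not. IMRN (2020).
\bibitem[AD]{AD} J. August, A. Dugas, \emph{Silting and tilting for weakly symmetric algebras}, arXiv:2101.03097.
\bibitem[BT]{BT} C. Brav, H. Thomas, \emph{Braid groups and Kleinian singularities}, Math. Ann. 351 (2011).
\bibitem[BY]{BY} T. Br\"ustle, D. Yang, \emph{Ordered exchange graphs}, in: Advances in representation theory of algebras, EMS Ser. Congr. Rep., 2013.
\bibitem[BIRS]{BIRS} A. B. Buan, O. Iyama, I. Reiten, J. Scott, \emph{Cluster structures for 2-Calabi--Yau categories and unipotent groups}, Compos. Math. 145 (2009).
\bibitem[CB]{CB} W. Crawley-Boevey, \emph{On the exceptional fibres of Kleinian singularities}, Amer. J. Math. 122 (2000).
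\bibitem[De]{De} P. Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. 17 (1972).
\bibitem[DIJ]{DIJ} L. Demonet, O. Iyama, G. Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. IMRN (2019).
\bibitem[DIRRT]{DIRRT} L. Demonet, O. Iyama, N. Reading, I. Reiten, H. Thomas, \emph{Lattice theory of torsion classes: beyond $\tau$-tilting theory}, Trans. Amer. Math. Soc. Ser. B 10 (2023).
\bibitem[GZ]{GZ} E. Gupta, Y. Zhou, \emph{Semibricks and wide subcategories in extended module categories}, arXiv:2511.08157.
\bibitem[HRS]{HRS} D. Happel, I. Reiten, S. O. Smal\o, \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. 120 (1996).
\bibitem[IJY]{IJY} O. Iyama, P. J\o rgensen, D. Yang, \emph{Intermediate co-$t$-structures, two-term silting objects, $\tau$-tilting modules, and torsion classes}, Algebra Number Theory 8 (2014).
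\bibitem[IR]{IR} O. Iyama, I. Reiten, \emph{Fomin--Zelevinsky mutation and tilting modules over Calabi--Yau algebras}, Amer. J. Math. 130 (2008).
\bibitem[Ka]{Ka} R. Kase, \emph{The preprojective algebra of type $\mathsf A_3$ is silting-discrete}, arXiv:2612.10471.
\bibitem[KY]{KY} S. Koenig, D. Yang, \emph{Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras}, Doc. Math. 19 (2014).
\bibitem[M1]{M1} Y. Mizuno, \emph{Classifying $\tau$-tilting modules over preprojective algebras of Dynkin type}, Math. Z. 277 (2014).
\bibitem[M2]{M2} Y. Mizuno, \emph{Arc diagrams and 2-term simple-minded collections of preprojective algebras of type $A$}, arXiv:2010.04353.
\bibitem[MY]{MY} Y. Mizuno, D. Yang, \emph{Derived preprojective algebras and spherical twist functors}, arXiv:2407.02725.
\bibitem[R]{R} N. Reading, \emph{Noncrossing arc diagrams and canonical join representations}, SIAM J. Discrete Math. 29 (2015).
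\end{thebibliography}

\end{document}
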